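\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\let\pa=\partial
\let\na=\nabla
\def\e{\varepsilon}
\def\la{\lambda}
\def\R{\mathbb R}
\def\PP{\mathbb P}
\def\h{{\rm h}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\cN{{\mathcal N}}
\def\cD{{\mathcal D}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\andf}{\quad\hbox{and}\quad}
\newcommand{\with}{\quad\hbox{with}\quad}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{col}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}

\title[Instability under unidirectional dissipation]
{Instability of the Navier-Stokes system with unidirectional dissipation
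and of the inviscid resistive MHD system in the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Liu, Paicu and Zhang obtained large global solutions of the anisotropic
Navier-Stokes system by comparing a slowly varying flow with a
two-dimensional flow depending on a parameter. We use this comparison to
answer, in the negative, the Sobolev stability problems in $\R^2$ and $\R^3$
for the Navier-Stokes system with viscosity in only one direction, and for
the inviscid resistive MHD system near a uniform magnetic field. In each of
these four cases and for every integer $m\geq3$, arbitrarily small data in
$H^m$ generate solutions which become arbitrarily large in $H^m$, and a
generic solution is unbounded. In $\R^3$ no algebraic localization of the
data restores stability: this holds for all $m\geq 3$ for the MHD system, and
for all large $m$ for the Navier-Stokes system.
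\end{abstract}

\maketitle

\noindent{\sl Keywords:} Unidirectional dissipation, resistive MHD system,
slowly varying data, nonlinear instability

\smallskip
\noindent{\sl AMS Subject Classification (2020):} 35Q35, 35B35, 76D03, 76W05

\section{Introduction}

This paper concerns the stability of the zero solution of two partially
dissipative systems in $\R^d$, $d=2,3$. The first is the Navier-Stokes
system with viscosity in a single direction,
\begin{equation*}
(UNS)\quad\left\{\begin{array}{l}
\pa_tu+u\cdot\na u-\pa_d^2u=-\na p,\qquad (t,x)\in\R^+\times\R^d,\\
\dive u=0,\qquad u|_{t=0}=u_0.
\end{array}\right.
\end{equation*}
The second describes an inviscid, resistive fluid with velocity $u$ and
magnetic field $e_d+b$:
\begin{equation*}
(MHD)\quad\left\{\begin{array}{l}
\pa_tu+u\cdot\na u+\na p=\pa_db+b\cdot\na b,\\
\pa_tb+u\cdot\na b-\Delta b=\pa_du+b\cdot\na u,\\
\dive u=\dive b=0,\qquad (u,b)|_{t=0}=(u_0,b_0).
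\end{array}\right.
\end{equation*}
The two are closely related. At frequencies $|\xi|\sim1$ and
$|\xi_d|\ll1$, both linearizations damp the velocity at a rate comparable to
$\xi_d^2$. We write $\cU=u$ for $(UNS)$ and $\cU=(u,b)$ for $(MHD)$. All
initial data are understood to be solenoidal.

\begin{defi}
{\sl Let $T^\ast$ be the lifespan of the classical solution with data
$\cU_0$, and set
$$\cN_m(\cU_0)=\sup_{0\leq t<T^\ast}\|\cU(t)\|_{H^m}.$$
The zero solution is called stable in $H^m$ if $\cN_m(\cU_0)\to0$ as
$\|\cU_0\|_{H^m}\to0$.}
\end{defi}

When viscosity acts in two directions of $\R^3$, small solutions are global
and remain small, by the work of Chemin, Desjardins, Gallagher and Grenier
\cite{CDGG} and of Paicu \cite{Pa}. With one direction, positive results are
known when the domain is bounded in that direction. Paicu and Zhang
\cite{PZ} treated a three-dimensional slab, and Dong, Wu, Xu and Zhu
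\cite{DWXZ} proved $H^2$ stability on a two-dimensional cylinder. The
whole space problems are recorded as open in \cite{DWXZ} for $d=2$, and by
Lin, Wu and Zhu \cite{LWZ} for $d=3$. The recent papers \cite{SWZ,WWZ} obtain
stability theorems in $\R^2$ when $-\pa_d^2$ is replaced by a fractional
power of lower order.

The situation for $(MHD)$ is similar. Stability is known on tori, under
symmetry assumptions (Zhou and Zhu \cite{ZZ}) or for a Diophantine background
field (Chen, Zhang and Zhou \cite{CZZ}). Wu and Zhao \cite{WZ} proved a mild
ill-posedness in the plane at the level of bounded vorticity, which does not
concern data that are small in $H^3$. Even for the simplest model, the 2-D
Euler system with one damped component, stability in the whole space is
described as open in \cite{BLW}. Without any dissipation, however,
Bardos, Sulem and Sulem \cite{BSS} proved that a uniform magnetic field is
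stable under small localized perturbations. This was extended to fluids which
are both viscous and resistive in \cite{CL,HXY,WeZ}.

Our starting point is a result on large solutions. Following the study of
slowly varying data by Chemin and Gallagher \cite{CG}, Liu, Paicu and Zhang
proved the next theorem, in which $\cB^{0,\frac12}$ is the Besov space
$\dot B^{1/2}_{2,1}$ in $x_3$ with values in $L^2(\R^2)$.

\begin{thm}[\cite{LPZ}]\label{thmLPZ}
{\sl There are $C,c>0$ such that the 3-D Navier-Stokes system with
dissipation $\pa_1^2+\pa_2^2$ has a unique global solution whenever
$u_0,\pa_3u_0\in L^2$ and
$$\bigl\||D_\h|^{-1}\pa_3u_0\bigr\|_{\cB^{0,\frac12}}
\exp\Bigl(C\bigl(1+\|u_{0,3}\|^4_{\cB^{0,\frac12}}\bigr)
\exp\exp\bigl(C\|u_{0,\h}\|_{L^2}\|\pa_3u_{0,\h}\|_{L^2}\bigr)\Bigr)\leq c.$$}
\end{thm}

The idea behind Theorem \ref{thmLPZ} is that such a solution shadows a
two-dimensional flow with parameter $x_3$, while its third component solves
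an essentially linear equation and need not be small. We apply this idea with
the slow variation placed in the \emph{only} direction in which damping
acts. The reduced flow may then be fully nonlinear although the Sobolev norms
of the data are small, and it stretches the linearly transported quantity as
much as we wish. This leads to our main result.

\begin{thm}\label{thmmain}
{\sl Let $d\in\{2,3\}$, let $m\geq3$ be an integer, and consider either
$(UNS)$ or $(MHD)$. For all $\eta,N>0$ there exists
$\cU_0\in C_c^\infty(\R^d)$ such that
$$\|\cU_0\|_{H^m}\leq\eta\andf\cN_m(\cU_0)>N.$$
For $(UNS)$ in $\R^2$ this also holds for $m=2$. In particular, the zero
solution is not stable in $H^m$.}
\end{thm}

In three dimensions the growth reaches every norm above the energy, and it
survives localization of the data.

\begin{thm}\label{thm3d}
{\sl Let $d=3$, $\eta,N>0$ and $k\geq0$, and let $m,M\geq3$ be integers.
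\begin{itemize}
\item[(1)] For both systems and every $s>0$, there are $\cU_0\in C_c^\infty$
and $T<T^\ast$ with $\|\cU_0\|_{H^m}\leq\eta$ and $\|u(T)\|_{H^s}>N$.
\item[(2)] There is an absolute constant $C_\ast$ such that, if
$m\geq C_\ast(k+2)$, then $(UNS)$ has data $u_0\in C_c^\infty$ with
$\|\jb x^ku_0\|_{H^M}\leq\eta$ and $\cN_m(u_0)>N$.
\item[(3)] The system $(MHD)$ has Schwartz data $\cU_0$ with
$\|\jb x^k\cU_0\|_{H^m}\leq\eta$ and $\cN_m(\cU_0)>N$.
\end{itemize}}
\end{thm}

\begin{col}\label{colgen}
{\sl For both systems, $d\in\{2,3\}$ and every integer $m\geq3$, the data
with $\cN_m(\cU_0)=\infty$ form a dense $G_\delta$ subset of the solenoidal
fields of $H^m(\R^d)$.}
\end{col}

\begin{rmk}
Some comments on these statements follow.
\begin{itemize}
\item[(a)] We do not construct singularities. For $(UNS)$ in $\R^2$ all
classical solutions are global, so Corollary \ref{colgen} gives growth in
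infinite time. In the other three cases a generic small solution either blows
up or is unbounded as $t\to\infty$. Whether all small solutions are global,
without a uniform bound, is not decided here.
\item[(b)] Comparing Theorem \ref{thm3d}(3) with \cite{BSS}, one sees that
adding resistivity alone destroys the stability of a uniform field under
localized perturbations.
\item[(c)] The plane data of Theorem \ref{thmmain} have long supports. We
make no claim about data which are small in weighted spaces on $\R^2$.
\item[(d)] The proof also covers the Euler system with one damped component;
see Remark \ref{rmkdamp}.
\item[(e)] Besides the idea of \cite{CG,LPZ}, we use several known devices:
the growth of the third component of $x_3$-independent Euler flows
\cite{BT,Yu}, the amplification of short waves by a Lagrangian deformation
\cite{BL,FV,Ko,LH}, and the passage from instability to generic growth by
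Baire's theorem (see \cite{DE}).
\end{itemize}
\end{rmk}

\noindent{\bf Notations:} We write $\|\cdot\|$ and $(\cdot|\cdot)$ for the
norm and inner product of $L^2$, $\PP$ for the Leray projector, and
$\jb x=(1+|x|^2)^{1/2}$. In $\R^3$, $x_\h=(x_1,x_2)$ and
$\na_\h=(\pa_1,\pa_2)$. In the plane, $x^\perp=(-x_2,x_1)$ and
$\na^\perp=(-\pa_2,\pa_1)$. The letters $C$ and $c$ denote positive constants
which may change from line to line.

\section{Energy estimates and short waves}

We begin with the classical local theory. It is proved by the energy method
exactly as for the Euler system \cite[Chapter 3]{MB}, because the linear
terms are dissipative or skew-symmetric in every $H^m$. The last assertion
follows from the maximum principle for the vorticity.

\begin{lem}\label{lemloc}
{\sl Let $m\geq3$ and $\cU_0\in H^m$. Each system has a unique maximal
solution $\cU\in C([0,T^\ast[;H^m)$. The time $T^\ast$ does not depend on
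$m$, and $\cN_3(\cU_0)=\infty$ if $T^\ast<\infty$. For $(UNS)$ in $\R^2$,
$T^\ast=\infty$.}
\end{lem}

Let $\bar\cU=(\bar u,\bar b)$ be a solenoidal approximate solution of
$(MHD)$, with residuals
\begin{align*}
F&=\PP\bigl(\pa_t\bar u+\bar u\cdot\na\bar u-\pa_d\bar b-\bar b\cdot\na\bar b\bigr),\\
G&=\pa_t\bar b+\bar u\cdot\na\bar b-\bar b\cdot\na\bar u-\Delta\bar b-\pa_d\bar u.
\end{align*}
If $\cU$ is a solution, the remainder $(R,\beta)=\cU-\bar\cU$ satisfies
\begin{equation}\label{eqR}
\begin{split}
\pa_tR-\pa_d\beta&=\PP\bigl(b\cdot\na\beta+\beta\cdot\na\bar b
-u\cdot\na R-R\cdot\na\bar u\bigr)-F=:Q_1,\\
\pa_t\beta-\Delta\beta-\pa_dR&=b\cdot\na R+\beta\cdot\na\bar u
-u\cdot\na\beta-R\cdot\na\bar b-G=:Q_2.
\end{split}
\end{equation}
For $(UNS)$ we use the same notation with $b=\bar b=\beta=G=0$ and
$F=\PP(\pa_t\bar u+\bar u\cdot\na\bar u-\pa_d^2\bar u)$. In that case the
second equation is dropped, and the term $-\pa_d^2R$ is added to the left of
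the first. We set $E_j=\|(R,\beta)\|_{H^j}$.

\begin{lem}\label{lemerr}
{\sl For both systems,
\begin{equation}\label{errL2}
\begin{split}
\frac12\frac d{dt}E_0^2+\|\na\beta\|^2\leq{}&
-(R\cdot\na\bar u-\beta\cdot\na\bar b+F|R)\\
&-(R\cdot\na\bar b-\beta\cdot\na\bar u+G|\beta),
\end{split}
\end{equation}
and for $j\geq3$,
\begin{equation}\label{errHj}
\begin{split}
\frac12\frac d{dt}E_j^2+\|\na\beta\|_{H^j}^2\leq{}&
C\bigl(\|\na\bar\cU\|_{W^{j,\infty}}+\|\na(R,\beta)\|_{L^\infty}\bigr)E_j^2\\
&+\|F\|_{H^j}E_j-(G|\beta)_{H^j}.
\end{split}
\end{equation}}
\end{lem}

\begin{proof}
Apply $\pa^\alpha$ to \eqref{eqR} and test with $\pa^\alpha(R,\beta)$. The
terms in which $u\cdot\na$ or $(e_d+b)\cdot\na$ acts on
$\pa^\alpha(R,\beta)$ cancel. For $\alpha=0$ this is \eqref{errL2}. For
$|\alpha|\leq j$, the remaining terms which contain $\bar\cU$ are bounded by
Leibniz's rule, and the others by the commutator estimate
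$$\|[\pa^\alpha,f\cdot\na]g\|\leq C\bigl(\|\na f\|_{L^\infty}\|g\|_{H^j}
+\|f\|_{H^j}\|\na g\|_{L^\infty}\bigr).\qedhere$$
\end{proof}

The next lemma is a resistive version of the short wave criterion of
\cite{FV,LH}. It is proved in Appendix \ref{app}.

\begin{lem}\label{lemwkb}
{\sl Let $(u,b)\in C([0,T];H^\infty(\R^3))$ solve $(MHD)$ with data $\cU_0$,
and put $B=e_3+b$. Let $(x,\xi,a)(t)$ solve
\begin{equation}\label{ray}
\begin{split}
&\dot x=u,\qquad\dot\xi_i=-\pa_iu\cdot\xi,\\
&\dot a=-a\cdot\na u+2\frac{(a\cdot\na u)\cdot\xi}{|\xi|^2}\,\xi
-\frac{(B\cdot\xi)^2}{|\xi|^2}\,a,
\end{split}
\end{equation}
where the fields are evaluated at $(t,x(t))$, and $\xi(0),a(0)$ are
orthogonal unit vectors. Then for $m\geq3$ and $\eta\in]0,1[$ there is
$\cV_0\in C_c^\infty$, supported in $\{|x-x(0)|<1\}$, such that
$$\|\cV_0\|_{H^m}\leq C_m\eta\andf
\cN_m(\cU_0+\cV_0)\geq C_m^{-1}\eta\,|\xi(T)|^m|a(T)|.$$
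The constant $C_m$ depends only on $m$.}
\end{lem}

\section{Sketch of the proof}

Consider a field of amplitude $\delta$ which varies on the length $\e^{-1}$
in $x_d$ and on the length one in the other directions. Its Sobolev norms
have size $\delta\e^{-1/2}$, and its damping time is $\e^{-2}$. In $\R^3$ its
horizontal turnover time is $\delta^{-1}$. Hence for
$\e^2\ll\delta\ll\e^{1/2}$ the field is small, and yet it follows the 2-D
Euler system with a parameter for many turnovers. This gives the first part
of Theorem \ref{thm3d}, which is the model for all that follows.

\begin{proof}[Proof of Theorem \ref{thm3d}(1)]
Let $(r,\vartheta)$ be polar coordinates for $x_\h$. Choose a radial
$\Psi\in C_c^\infty(\R^2)$ such that $V=\na^\perp\Psi=\Omega(r)x_\h^\perp$
has $\Omega'\neq0$ on $[1,2]$. Then $V\cdot\na_\h V=-\na_\h P$ with
$P\in C_c^\infty$. Take $0\neq\phi\in C_c^\infty(]1,2[)$ and
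$\chi\in C_c^\infty(\R)$ with $\chi=1$ on $[-1,1]$, and set
\begin{align*}
\Theta(\tau,x_\h,z)&=\chi(z)\phi(r)\sin\bigl(\vartheta-\tau\chi(z)\Omega(r)\bigr)x_\h^\perp,\\
\theta=\dive_\h\Theta&=\chi(z)\phi(r)\cos\bigl(\vartheta-\tau\chi(z)\Omega(r)\bigr).
\end{align*}
For each $z$, the field $\chi(z)V$ is a steady Euler flow, and
$\pa_\tau\theta+\chi V\cdot\na_\h\theta=0$. For $|z|\leq1$ the functions
$\theta(\tau,\cdot,z)$ do not depend on $z$, are supported in a fixed ball,
have a fixed nonzero $L^2$ norm, and converge weakly to zero as
$\tau\to\infty$. By Rellich's theorem,
$\|\theta(\tau)\|_{L^2_z(H^s_\h)}\to\infty$. Fix $\tau_\ast$ so that
$\eta\|\theta(\tau_\ast)\|_{L^2_z(H^s_\h)}$ is as large as we please.

Let $\delta=\eta\e^{1/2}$, $T=\tau_\ast/\delta$, $\bar b=0$ and
$$\bar u(t,x)=\delta\bigl(\chi V-\e\pa_z\Theta,\ \theta\bigr)(\delta t,x_\h,\e x_3).$$
Thus $\bar u=\curl A$, where
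$A=\delta(\Theta^\perp,-\chi\Psi)(\delta t,x_\h,\e x_3)$. We take
$\cU_0=\bar\cU(0)$, whose $H^m$ norm is at most $C_m\eta$. Since $\eta$ is
arbitrary, the factor $C_m$ is harmless. With the pressure
$\delta^2\chi^2P$, every term of $F$ carries a factor $\delta^2\e$ or
$\delta\e^2$. For $(MHD)$ we also have $G=-\curl\pa_3A$. So on $[0,T]$, with
constants independent of $\e$,
$$\|\na\bar u\|_{W^{3,\infty}}\leq C\delta,\qquad
\|F\|_{H^3}\leq C\e^{3/2},\qquad
|(G|\beta)_{H^3}|\leq C\e\|\na\beta\|_{H^3}.$$
As long as $E_3\leq\delta$, \eqref{errHj} gives
$\frac d{dt}E_3^2\leq C\delta E_3^2+C\e^2$, whence
$E_3\leq C\e^{3/4}\ll\delta$. For small $\e$ it follows that $T^\ast>T$ and
$E_3(T)\leq C\e^{3/4}$. We may assume $s\leq3$, and then
$$\|u(T)\|_{H^s}\geq c\eta\|\theta(\tau_\ast)\|_{L^2_z(H^s_\h)}-C\e^{3/4}>N.\qedhere$$
\end{proof}

In the plane a slowly varying flow is almost a shear, and its nonlinear time
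is $(\delta\e)^{-1}$. There is still the range
$\e\lesssim\delta\lesssim\e^{1/2}$, but the velocity gradient now integrates
to $\e^{-1}$ over the nonlinear time, so the above Gronwall argument fails.
For $(UNS)$ we replace it by a compactness argument near a symmetry axis, on
which the reduced flow solves the Burgers equation.

\begin{prop}\label{prop2NS}
{\sl Consider $(UNS)$ in $\R^2$, and let $m\geq2$. For all $\eta\in]0,1[$ and
$\tau_\ast\geq1$, there is $u_0\in C_c^\infty$ with
$\|u_0\|_{H^m}\leq C_m\eta$ and
$\cN_m(u_0)\geq\eta\bigl(C_m^{-1}\tau_\ast^{1/2}-C_m\bigr)$.}
\end{prop}

For $(MHD)$ we let a shear tilt a short wave whose fronts are almost parallel
to the magnetic field. The remainder is controlled by the damping of its
transversal component.

\begin{prop}\label{prop2MHD}
{\sl Consider $(MHD)$ in $\R^2$, and let $m\geq3$. For all $\eta\in]0,1[$ and
$\tau_\ast\geq1$, there is $\cU_0\in C_c^\infty$ with
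$\|\cU_0\|_{H^m}\leq C_m\eta$ and
$\cN_m(\cU_0)\geq C_m^{-1}\eta\tau_\ast^{m-1}$.}
\end{prop}

Localized data in $\R^3$ are not slowly varying, but the dissipation makes
them so. At time $t$ their length is $t^{1/2}$ and their amplitude is
$\delta t^{-1/2}$, which is not integrable in time. This is the reason for
the next two propositions.

\begin{prop}\label{prop3NS}
{\sl Consider $(UNS)$ in $\R^3$. There is an absolute constant $\gamma>0$
such that, for $k\geq0$, $m,M\geq3$ and all large integers $L$, there is
$u_0\in C_c^\infty$ with
$$\|\jb x^ku_0\|_{H^M}\leq C_{k,M}L^{-1}\andf
\cN_m(u_0)\geq c_mL^{\gamma m-\frac32(k+2)}.$$}
\end{prop}

\begin{prop}\label{prop3MHD}
{\sl Consider $(MHD)$ in $\R^3$, and let $k\geq0$, $m\geq3$. For all
$\eta\in]0,1[$ and $\tau_\ast\geq1$, there are Schwartz data with
$\|\jb x^k\cU_0\|_{H^m}\leq C_{k,m}\eta$ and
$\cN_m(\cU_0)\geq c_m\eta\tau_\ast^m$.}
\end{prop}

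These four propositions are proved in Sections
\ref{sec2NS}--\ref{sec3MHD}. We first derive our results from them.

\begin{proof}[Proof of Theorems \ref{thmmain} and \ref{thm3d}]
For $d=3$, Theorem \ref{thmmain} is contained in Theorem \ref{thm3d}(1). For
$d=2$ it follows from Propositions \ref{prop2NS} and \ref{prop2MHD}, by
taking first $\eta$ small and then $\tau_\ast$ large. Theorem \ref{thm3d}(3)
follows from Proposition \ref{prop3MHD} in the same way. Theorem
\ref{thm3d}(2) follows from Proposition \ref{prop3NS}, with
$C_\ast=2/\gamma$ and $L$ large.
\end{proof}

\begin{proof}[Proof of Corollary \ref{colgen}]
By Baire's theorem it suffices to show that $K_N=\{\cN_m\leq N\}$ is closed
and has empty interior. Data in $K_N$ generate global solutions. If
$\cU_0^n\in K_N$ converge to $\cU_0$ in $H^m$, then \eqref{errL2} gives
$\cU^n(t)\to\cU(t)$ in $L^2$ for $t<T^\ast$. Hence $\cU_0\in K_N$, by weak
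lower semicontinuity.

Suppose that $K_N$ contains the ball of center $\cU_0$ and radius $2\eta$.
Theorem \ref{thmmain} provides a classical solution $\cV$ on some interval
$[0,T]$ with $\|\cV(0)\|_{H^m}\leq\eta$ and $\|\cV(T)\|_{H^m}>N$. Put
$\bar\cU^n=\cU(\cdot+ne_1)+\cV$. By translation invariance,
$\bar\cU^n(0)\in K_N$. The residuals of $\bar\cU^n$ consist of cross terms,
which tend to zero in $L^1([0,T];L^2)$. By \eqref{errL2}, the solutions with
data $\bar\cU^n(0)$ converge weakly to $\cV(T)$ at time $T$. Thus
$\|\cV(T)\|_{H^m}\leq N$, a contradiction.
\end{proof}

\section{The estimates for $(UNS)$ in the plane}\label{sec2NS}

In this section we prove Proposition \ref{prop2NS}. Fix nonzero functions
$h\in C_c^\infty(\R)$ and $\Sigma\in C_c^\infty(\R\setminus\{0\})$, with
$\Sigma$ odd and $\Sigma\geq0$ on $\R^+$. The reduced system is
\begin{equation}\label{red}
\left\{\begin{array}{ll}
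\pa_\tau W+W\pa_zW=\pa_z^2W,&W|_{\tau=0}=W_0(z),\\
\pa_\tau\zeta-y\,\pa_zW\,\pa_y\zeta+W\pa_z\zeta=\pa_z^2\zeta,\quad
&\zeta|_{\tau=0}=\Sigma''(y)h(z).
\end{array}\right.
\end{equation}
For $W_0\in C_c^\infty$, the Burgers equation has a unique solution in
$L^\infty(L^2)\cap L^2(H^1)$ on bounded time intervals. It is a Schwartz
function of $z$, given by the Cole-Hopf formula
$$W=-2\pa_z\varphi/\varphi,\qquad\varphi=e^{\tau\pa_z^2}\varphi_0,\qquad
\varphi_0(z)=\exp\Bigl(-\frac12\int_0^zW_0\Bigr).$$
Along the stochastic characteristics of the second equation, $z$ solves a
closed equation with smooth drift, and $y$ is multiplied by a factor bounded
above and below. Hence this equation and its adjoint, with $C_c^\infty$ data,
have smooth solutions which are compactly supported in $y$ and rapidly
decreasing in $z$. By duality, $\zeta$ is the only bounded distributional
solution. It is odd in $y$, vanishes near $y=0$, and satisfies
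$\|\zeta(\tau)\|\leq\|\zeta(0)\|$.

\begin{lem}\label{lemred}
{\sl For $m\geq2$ and $\tau_\ast\geq1$, one can choose $W_0\in C_c^\infty$ so
that $\|\pa_y^{m-1}\zeta(\tau_\ast)\|\geq C_m^{-1}\tau_\ast^{1/2}-C_m$.}
\end{lem}

\begin{proof}
Let $J(\tau,z)=\int_0^\infty\zeta\,\frac{dy}y$. Then
$\pa_\tau J+W\pa_zJ=\pa_z^2J$, and
$J_0=2h\int_0^\infty\Sigma y^{-3}dy\neq0$. The product $\varphi J$ solves the
heat equation, so that
$$J=e^{\tau\pa_z^2}(\varphi_0J_0)\big/e^{\tau\pa_z^2}\varphi_0.$$
Take $W_0=z\chi(z/L)$, where $\chi\geq0$ is a cut-off function equal to one
near zero. Then $0<\varphi_0\leq1$, and $\varphi_0\to e^{-z^2/4}$ pointwise
as $L\to\infty$. Completing the square in the heat kernel, we find
$$J(\tau,z)\longrightarrow
\bigl(e^{\frac\tau{1+\tau}\pa_z^2}J_0\bigr)\Bigl(\frac z{1+\tau}\Bigr).$$
By Fatou's lemma,
$\|J(\tau_\ast)\|_{L^2_z}\geq\frac12\tau_\ast^{1/2}\|e^{\pa_z^2}J_0\|_{L^2_z}$
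for large $L$. Finally, we use $|\zeta|\leq|y|^{1/2}\|\pa_y\zeta\|_{L^2_y}$
for $y\leq1$ and the Cauchy-Schwarz inequality for $y\geq1$ to get
$$\|J\|_{L^2_z}\leq C(\|\zeta\|+\|\pa_y\zeta\|)
\leq C_m(\|\zeta\|+\|\pa_y^{m-1}\zeta\|).\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2NS}]
Fix $W_0$ as in Lemma \ref{lemred}, and an odd $\Psi\in C_c^\infty(\R)$ with
$\Psi(x)=x$ near zero. For $\ell\to0$ we put $\e=\eta^2\ell^{2m-3}$ and
$$u_0=\na^\perp\bigl[\e\Phi_0(x_1,\e x_2)\bigr]\with
\Phi_0(x,z)=\Psi(x)W_0(z)+\ell^2\Sigma(x/\ell)h(z).$$
Since $\e^{1/2}\ell^{3/2-m}=\eta$, we have
$\|u_0\|_{H^m}\leq C_m\eta+C(W_0)\e^{1/2}$, which is the required bound for
small $\ell$. Write the global solution as
$$u(t,x_1,x_2)=(\e^2v^\ell,\e w^\ell)(\tau,x,z),\qquad
(\tau,x,z)=(\e^2t,x_1,\e x_2).$$
By uniqueness $v^\ell$ is odd in $x$, so that
\begin{equation}\label{vw}
v^\ell(\tau,x,z)=-\int_0^x\pa_zw^\ell(\tau,x',z)\,dx'.
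\end{equation}
Moreover $\curl u=\e\omega^\ell$, where
$\omega^\ell=\pa_xw^\ell-\e^2\pa_zv^\ell$. With the notation
$\mathcal Lf=\pa_\tau f+\pa_x(v^\ell f)+\pa_z(w^\ell f)-\pa_z^2f$, the
vorticity equation takes the two equivalent forms
\begin{equation}\label{vort}
\mathcal L\omega^\ell=0,\qquad\pa_x\mathcal Lw^\ell=\e^2\pa_z\mathcal Lv^\ell.
\end{equation}

\smallskip\noindent$\bullet$ \underline{Uniform bounds.}
We work on $[0,\tau_\ast]$. The energy and enstrophy identities bound
$(\e v^\ell,w^\ell,\omega^\ell)$ in $L^\infty(L^2)$, and its $z$ derivative
in $L^2(L^2)$. The maximum principle bounds $\omega^\ell$ in $L^\infty$.
Since $|\widehat{\pa_xw^\ell}|\leq|\widehat{\omega^\ell}|$, the functions
$\pa_xw^\ell$ and $\pa_x\pa_zw^\ell$ are bounded in $L^\infty(L^2)$ and
$L^2(L^2)$ respectively. Therefore $W^\ell=w^\ell|_{x=0}$ is bounded in
$L^\infty(L^2_z)\cap L^2(H^1_z)$, and by \eqref{vw},
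\begin{equation}\label{trace}
\|w^\ell(\cdot,x,\cdot)-W^\ell\|_{L^2_\tau(H^1_z)}
+\bigl\|x^{-1}v^\ell(\cdot,x,\cdot)+\pa_zW^\ell\bigr\|_{L^2_{\tau,z}}
\leq C|x|^{1/2}.
\end{equation}
It also follows from \eqref{vw} that the space-time $L^2$ norm of $v^\ell$ on
$\{|x|\leq n\}$ is at most $Cn$.

For $\Theta\in C_c^\infty(\R^2)$, the functions
$\tau\mapsto(\omega^\ell|\Theta)$ are equicontinuous by \eqref{vort}, and they
differ from $-(w^\ell|\pa_x\Theta)$ by $O(\e)$. The functions $\pa_x\Theta$
are dense in $L^2$. So along a subsequence $w^\ell(\tau)\rightharpoonup
w(\tau)$ for every $\tau$. In view of the $L^2(H^1)$ bound, $w^\ell\to w$
strongly in $L^2_{\rm loc}$, and by interpolation in $x$,
$W^\ell\to W:=w|_{x=0}$ strongly in $L^2_{\rm loc}$. We may also assume that
$v^\ell\rightharpoonup v$ in $L^2_{\rm loc}$. The above bounds pass to the
limit.

\smallskip\noindent$\bullet$ \underline{The flow on the axis.}
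Fix $\kappa(\tau,z)\in C_c^\infty([0,\tau_\ast[\times\R)$. For
$\phi(x)\in C_c^\infty(\R)$ let
\begin{align*}
\Lambda(\phi)={}&\iiint\Bigl(\bigl(w(\pa_\tau+\pa_z^2)\kappa+w^2\pa_z\kappa\bigr)\phi
+vw\kappa\phi'\Bigr)\,dxdzd\tau\\
&+\iint\Psi'W_0\,\kappa(0)\phi\,dxdz.
\end{align*}
Letting $\ell\to0$ in the second form of \eqref{vort}, we see that
$\Lambda(\phi)=0$ whenever $\int\phi=0$. Hence, if $\int\phi=1$ and
$\phi_n=n^{-1}\phi(\cdot/n)$, the number $\Lambda(\phi_n)$ is independent of
$n>0$. It tends to zero as $n\to\infty$, the term containing $v$ being
$O(n^{-1})$. So it vanishes. Now let $n\to0$. By \eqref{trace} and
$\int x\phi_n'=-1$, we obtain
$$\iint\bigl(W(\pa_\tau+\pa_z^2)\kappa+W^2\pa_z\kappa+W\pa_zW\kappa\bigr)
+\int W_0\kappa(0)=0.$$
This is the first equation of \eqref{red}.

\smallskip\noindent$\bullet$ \underline{The vorticity near the axis.}
The function $\zeta^\ell(\tau,y,z)=\omega^\ell(\tau,\ell y,z)$ is uniformly
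bounded, its initial value tends to $\Sigma''h$, and
$$\pa_\tau\zeta^\ell+\dive_{y,z}(q^\ell\zeta^\ell)=\pa_z^2\zeta^\ell\with
q^\ell=(\ell^{-1}v^\ell,w^\ell)(\tau,\ell y,z).$$
The field $q^\ell$ is solenoidal, and by \eqref{trace},
$q^\ell-(-y\pa_zW^\ell,W^\ell)\to0$ in $L^2_{\rm loc}$. Testing the equation
for $(\zeta^\ell)^2$ with a cut-off function, we find that $\pa_z\zeta^\ell$
is bounded in $L^2_{\rm loc}$. By equicontinuity, a subsequence of
$\zeta^\ell(\tau)$ converges weak-$\ast$ for every $\tau$. The strong
convergence of $W^\ell$ allows us to pass to the limit in $W^\ell\zeta^\ell$
and in
$$\pa_zW^\ell\,\zeta^\ell=\pa_z(W^\ell\zeta^\ell)-W^\ell\pa_z\zeta^\ell.$$
So the limit is the solution $\zeta$ of \eqref{red}. At the time
$T=\tau_\ast\e^{-2}$ we have
$$\|\pa_1^{m-1}\curl u(T)\|=\e^{1/2}\ell^{3/2-m}\|\pa_y^{m-1}\zeta^\ell(\tau_\ast)\|
=\eta\|\pa_y^{m-1}\zeta^\ell(\tau_\ast)\|.$$
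Lower semicontinuity and Lemma \ref{lemred} complete the proof.
\end{proof}

\section{The estimates for $(MHD)$ in the plane}\label{sec2MHD}

In this section we prove Proposition \ref{prop2MHD}. We first take a
frequency $\la$ large, and then an amplitude $\delta$ small depending on
$\la$. The constants $C$ and $O(\cdot)$ may depend on $m,\eta,\tau_\ast$, but
not on $\la$ or $\delta$. Those in $O_\la(\cdot)$ may depend on $\la$. Put
$$\e=\delta^2\eta^{-2},\quad T=\tau_\ast\delta^{-2},\quad
\tau=\delta^2t,\quad Z=\delta x_2,\quad Y=\e x_2.$$

Choose an odd $\Psi\in C_c^\infty(]-3,3[)$ with $\Psi'(x_1)=-x_1$ on $[1,2]$,
a function $\chi\in C_c^\infty(\R)$ equal to one on $[-1,1]$, and
$\phi\in C_c^\infty(]1,2[\times]-1,1[)$ with $\|\phi\|=1$. Let
$$\sigma=1+\tau,\qquad\alpha=\sigma^{-2}e^{1/\sigma},\qquad
\varphi=Z+\sigma x_1.$$
For $x_1\geq0$ we define
\begin{align*}
\Phi&=\chi(Y)\Psi(x_1)+\la^{-m-1}\alpha\,\phi(x_1,Y)\cos\la\varphi,\\
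\cA&=-\la^{-m-2}\sigma^{-2}\alpha\,\phi(x_1,Y)\sin\la\varphi,
\end{align*}
and we extend both functions oddly in $x_1$. They solve approximately a
reduced system in which $Y$ is a parameter. Indeed
$\pa_\tau\varphi+\chi\Psi'\pa_Z\varphi=0$ on the support of $\phi$, so that
for $x_1\geq0$,
\begin{equation}\label{fg}
\begin{split}
f&:=\pa_\tau\pa_1\Phi+\pa_1\Phi\,\pa_Z\pa_1\Phi-\pa_Z\Phi\,\pa_1^2\Phi
-\pa_Z\pa_1\cA\\
&\phantom{:}=-\la^{-m}\bigl((\sigma\alpha)'+\alpha+\alpha/\sigma\bigr)\phi\sin\la\varphi
+O(\la^{-m-1})=O(\la^{-m-1}),\\
g&:=\pa_1^2\cA+\pa_Z\Phi=O(\la^{-m-1}).
\end{split}
\end{equation}
Here the terms quadratic in the wave are $O(\la^{1-2m})$, and the bracket
vanishes by the choice of $\alpha$.

Regarding $\Phi$ and $\cA$ as functions of $(t,x)$, we set
$$\bar u=\na^\perp(\delta\Phi),\qquad\bar b=\na^\perp(\delta^2\cA),\qquad
\cU_0=\bar\cU(0).$$
These fields are supported in a subset of $\{|x_1|\leq3\}$ of measure
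$O(\e^{-1})$. Since $\delta\e^{-1/2}=\eta$, we have
$\|\cU_0\|_{H^m}\leq C_m\eta$ with $C_m$ depending only on $m$. On $[0,T]$,
\begin{equation}\label{bars}
\|\bar\cU\|_{H^3}\leq C,\quad|\bar u|+|\pa_1\bar u_2|\leq C\delta,\quad
|\pa_1\bar u_1|+|\pa_2\bar u|+|\bar b|+|\na\bar b|\leq C\delta^2.
\end{equation}
As $\pa_2=\delta\pa_Z+\e\pa_Y$, the residuals are
$$F=\PP\bigl((0,\delta^3f)+O_\la(\delta^4)\bigr),\qquad
G=\na^\perp\bigl(-\delta^2g+O_\la(\delta^3)\bigr),$$
where the error terms are supported in the same set. For small $\delta$ this
gives
\begin{equation}\label{res}
\delta^{-2}\|F\|^2+\|G\|_{\dot H^{-1}}^2\leq C\delta^2\la^{-2m-2}.
\end{equation}

\begin{lem}\label{lemrem}
{\sl Let $\la$ be large and $\delta$ small. If
$\cN_m(\cU_0)\leq\tau_\ast^{m-1}$, then $E_0(T)\leq C\la^{-m-1}$.}
\end{lem}

\begin{proof}
By assumption the solution is global, and $E_3\leq C$ on $[0,T]$. By
uniqueness $R_1$ and $\beta_1$ are odd in $x_1$. Let $K=(1-\Delta)^{-1}$ and
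$$\cD=\|\pa_2R\|_{H^{-1}}=\|\na R_1\|_{H^{-1}}.$$
We write $R_1=KR_1-\Delta KR_1$, and apply Poincar\'e's inequality in $x_1$
to the odd functions $KR_1$ and $\beta_1$. This gives
$$\|R_1\|_{L^2(|x_1|\leq3)}\leq C\cD\andf
\|\beta_1\|_{L^2(|x_1|\leq3)}\leq C\|\na\beta\|.$$
In \eqref{errL2}, the large entry $\pa_1\bar u_2$ multiplies only $R_1R_2$
and $\beta_1\beta_2$. Therefore, by \eqref{bars},
\begin{equation}\label{en}
\frac d{dt}E_0^2+\|\na\beta\|^2\leq C\delta E_0\cD+CS\with
S=\delta^2E_0^2+\delta^{-2}\|F\|^2+\|G\|^2_{\dot H^{-1}}.
\end{equation}

To recover $\cD$, we use the cross term $I=(\beta|K\pa_2R)$, which satisfies
$|I|\leq E_0^2$. By \eqref{eqR},
\begin{equation}\label{cross}
\cD^2=\frac{dI}{dt}-(\Delta\beta+Q_2|K\pa_2R)+(K\pa_2\beta|\pa_2\beta+Q_1).
\end{equation}
The terms of $Q_1$ and $Q_2$ which contain $\bar\cU$ are divergences of
tensors with $L^2$ norm at most $C\delta E_0$. We turn to the quadratic terms.

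\smallskip\noindent$\bullet$ \underline{The estimate of $Q_1$.}
We have $\|\beta\cdot\na\beta\|\leq C\|\na\beta\|$. Multiplication by a
Lipschitz bounded function is bounded on $H^{-1}$, so integration by parts
gives
$$|(K\pa_2\beta|R\cdot\na R)|=|(\na K\beta|\pa_2(R\otimes R))|
\leq C\|\na\beta\|\cD.$$
Consequently
$$|(K\pa_2\beta|Q_1)|\leq C\|\na\beta\|
\bigl(\delta E_0+\|\na\beta\|+\cD+\|F\|\bigr).$$

\smallskip\noindent$\bullet$ \underline{The estimate of $Q_2$.}
We have $\|R\cdot\na\beta\|\leq C\|\na\beta\|$ and, by interpolation,
$$\|\beta_2\pa_2R\|_{H^{-1}}\leq C\|\beta\|_{W^{1,\infty}}\cD\leq CE_0^{1/3}\cD.$$
For $\beta_1\pa_1R$, split $R=R^\flat+R^\sharp$ into the frequencies
$|\xi_2|\leq\jb{\xi_1}$ and $|\xi_2|>\jb{\xi_1}$. The fundamental theorem of
calculus in $x_2$ yields
\begin{align*}
\|\pa_1R^\flat\|^2_{L^\infty_{x_2}(L^2_{x_1})}
&\leq2\|\jb{D_1}\pa_1^2R^\flat\|\,\|\jb{D_1}^{-1}\pa_2R^\flat\|\leq C\cD,\\
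\|\pa_1R^\sharp\|^2_{L^\infty_{x_2}(L^2_{x_1})}
&\leq C\|R^\sharp\|_{H^1}\|R^\sharp\|_{H^2}
\leq C\|R^\sharp\|_{H^3}\|R^\sharp\|\leq C\cD.
\end{align*}
Since $\|\beta_1\|^2_{L^2_{x_2}(L^\infty_{x_1})}\leq C\|\beta\|\|\na\beta\|$,
we conclude that
$$\|Q_2\|_{H^{-1}}\leq C\bigl(\delta E_0+\|\na\beta\|+E_0^{1/3}\cD
+\|\na\beta\|^{1/2}\cD^{1/2}+\|G\|_{\dot H^{-1}}\bigr).$$

\smallskip
We insert both estimates into \eqref{cross} and use Young's inequality. There
is $c_1>0$, independent of $\la$ and $\delta$, such that as long as
$E_0\leq c_1$,
$$\frac12\cD^2\leq\frac{dI}{dt}+C\|\na\beta\|^2+CS.$$
Add this inequality, multiplied by a small constant $\kappa\leq\frac12$, to
\eqref{en}. The terms $C\kappa\|\na\beta\|^2$ and $C\delta E_0\cD$ are then
absorbed, and \eqref{res} gives
$$\frac d{dt}\bigl(E_0^2-\kappa I\bigr)\leq CS
\leq C\delta^2\bigl(E_0^2-\kappa I\bigr)+C\delta^2\la^{-2m-2}.$$
Since $\delta^2T=\tau_\ast$, we get $E_0\leq C\la^{-m-1}$. For large $\la$
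this is less than $c_1$, so the estimate holds on all of $[0,T]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2MHD}]
We may assume that $\cN_m(\cU_0)\leq\tau_\ast^{m-1}$. At time $T$ we test
$\pa_1^mu_2$ with $H=\phi(x_1,Y)\sin(\la\varphi+m\pi/2)$. This function is
supported in $\{1<x_1<2\}$ and satisfies $\|H\|\leq\e^{-1/2}$. On its support,
\begin{align*}
\pa_1^mH&=(-\la\sigma)^m\phi\sin\la\varphi+O(\la^{m-1}),\\
\bar u_2&=\delta\bigl(-x_1-\la^{-m}\sigma\alpha\phi\sin\la\varphi+O(\la^{-m-1})\bigr).
\end{align*}
The term $-\delta x_1$ is orthogonal to $\pa_1^mH$. By Lemma \ref{lemrem},
$$|(u_2|\pa_1^mH)|\geq\delta\e^{-1}\Bigl(\frac12\sigma^{m+1}\alpha-C\la^{-1}\Bigr)
-C\e^{-1/2}\la^{-1}.$$
Hence $\|\pa_1^mu_2(T)\|\geq\frac12\eta(1+\tau_\ast)^{m-1}-C\la^{-1}$, and it
remains to take $\la$ large.
\end{proof}

\begin{rmk}\label{rmkdamp}
Consider the system $\pa_tu+u\cdot\na u+\na p=-(u_1,0)$, $\dive u=0$, in
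$\R^2$. With the same $\bar u$ and the pressure $-\delta^2\pa_1\cA$, the
residual is
$$(F_1,F_2)=\bigl(-\delta^2g+O_\la(\delta^3),\ \delta^3f+O_\la(\delta^4)\bigr).$$
The energy estimate reads
$$\frac12\frac d{dt}\|R\|^2+\|R_1\|^2\leq C\delta^2\|R\|^2
+\bigl(C\delta\|R\|+\|F_1\|\bigr)\|R_1\|+\|F_2\|\|R\|.$$
It gives $\|R(T)\|\leq C\la^{-m-1}$ directly. So Theorem \ref{thmmain} holds
for this system as well, for $m\geq3$.
\end{rmk}

\section{Localized data for $(UNS)$ in three dimensions}\label{sec3NS}

In this section we prove Proposition \ref{prop3NS}. Vertical spreading costs
a factor $t^{-1/4}$ in $L^2$, which we overcome by exponential stretching.
Let
$$\psi=\sin x_1\sin x_2,\qquad
V=\na^\perp\psi=(-\sin x_1\cos x_2,\ \cos x_1\sin x_2).$$
Then $V\cdot\na_\h V=-\na_\h P$ with $P=\frac14(\cos2x_1+\cos2x_2)$. The flow
$Y_s$ of $V$ preserves area and the rectangle
$\mathcal Q=]0,\pi[\times]-\pi,\pi[$. Fix nonnegative functions
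$\phi\in C_c^\infty(\mathcal Q)$ and $g_0\in C_c^\infty(\R)$, with $\phi=1$ on
$[\frac12,1]\times[-1,1]$ and $\int g_0=1$. Put $g=e^{t\pa_3^2}g_0$.

For $0<\delta\leq1\leq\tau$ and $T=\tau^2\delta^{-2}$, let $\theta$ solve on
$[0,T]$ the linear equation
\begin{equation}\label{theta}
\pa_t\theta+\delta gV\cdot\na_\h\theta=\pa_3^2\theta,\qquad
\theta|_{t=0}=\phi(x_\h)g_0(x_3).
\end{equation}

\begin{lem}\label{lemtheta}
{\sl The function $\theta$ is nonnegative, and its horizontal support is
compact in $\mathcal Q$. There are absolute constants $c_0,C_0,C_1>0$ such
that, for $i,j\leq2$ and $p\in\{2,\infty\}$,
\begin{equation}\label{thup}
\sup_{x_\h}\|\na_\h^i\pa_3^j\theta(t,x_\h,\cdot)\|_{L^p(\R)}
\leq e^{C_1\tau}\jb t^{-\frac12(1+j-\frac1p)},
\end{equation}
and such that, with $r=e^{-c_0\tau/3}$,
\begin{equation}\label{thlow}
\int_{]0,r]\times[-1,1]\times[-C_0\sqrt T,C_0\sqrt T]}\theta(T)\,dx
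\geq\frac{c_0}2e^{-\tau}.
\end{equation}}
\end{lem}

\begin{proof}
Let $Z_t$ be the Brownian motion with generator $\pa_3^2$ and initial density
$g_0$, and let $A_t=\delta\int_0^tg(s,Z_s)\,ds$. Since
$g\leq(4\pi s)^{-1/2}$, we have $0\leq A_t\leq\tau$. By It\^o's formula, the
solution of \eqref{theta} is given by
\begin{equation}\label{FK}
\int\theta(t,x_\h,z)h(z)\,dz=\mathbb E\bigl[\phi(Y_{-A_t}x_\h)h(Z_t)\bigr]
\end{equation}
for all bounded $h$. This gives the sign, the support, and the bound
$|\na_\h^i\theta|\leq e^{C(i)\tau}g$ for every $i$. So \eqref{thup} holds for
$j=0$ and all $i$, with a constant depending on $i$. We proceed by induction
on $j$. For $t\geq1$ we write
\begin{align*}
\pa_3^j\theta(t)={}&\pa_3e^{\frac t2\pa_3^2}\pa_3^{j-1}\theta(t/2)\\
&-\delta\int_{t/2}^t\pa_3e^{(t-s)\pa_3^2}\pa_3^{j-1}(gV\cdot\na_\h\theta)(s)\,ds,
\end{align*}
apply $\na_\h^i$, and use $\|\pa_3^lg\|_{L^\infty}\leq C\jb t^{-(1+l)/2}$ and
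$\delta\sqrt t\leq\tau$. For $t\leq1$ we use Duhamel's formula from time zero.
This proves \eqref{thup}.

Next, $\mathbb EA_T=\delta\int_0^T\|g\|^2_{L^2(\R)}ds\geq2c_0\tau$ for some
absolute $c_0>0$. As $A_T\leq\tau$, the event $\{A_T\geq c_0\tau\}$ has
probability at least $c_0$. For large $C_0$, its intersection with
$\{|Z_T|\leq C_0\sqrt T\}$ has probability at least $c_0/2$.

Let $c_0\tau\leq A\leq\tau$. Along a trajectory of $V$ issued from
$[\frac12,1]\times[-e^{-A},e^{-A}]$, and up to time $A$, we have
$|x_2|\leq1$, $0<x_1\leq1$ and $\dot x_1\leq-x_1/3$. So $Y_A$ maps this
rectangle into $]0,r]\times[-1,1]$, and
$$\int_{]0,r]\times[-1,1]}\phi\circ Y_{-A}\,dx_\h\geq e^{-\tau}.$$
Now \eqref{thlow} follows from \eqref{FK}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop3NS}]
Take $\delta=L^{-k-2}$. We shall choose $\tau$ below. Let
$\chi\in C_c^\infty(\R^2)$ be equal to one on $\{|x_\h|\leq20\}$, and set
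$$\chi_L=\chi(\cdot/L),\qquad V_L=\na^\perp(\chi_L\psi),\qquad
\theta^\sharp=\sum_{n\in\{0,\dots,2L-1\}^2}(-1)^{n_1}\theta(t,x_\h-2\pi n,x_3).$$
Because of the alternating signs, $\Theta=\int_{-\infty}^{x_1}\theta^\sharp$
is supported where $\chi_L=1$, and it obeys \eqref{thup} up to a constant
independent of $L$. We define the solenoidal fields
$$W=e^{-C_1\tau}(-\pa_3\Theta,0,\theta^\sharp),\qquad
\bar u=\delta g\,(V_L,0)+\delta W,\qquad u_0=\bar u(0).$$
Then $u_0\in C_c^\infty$ and
$\|\jb x^ku_0\|_{H^M}\leq C_{k,M}\delta L^{k+1}=C_{k,M}L^{-1}$. By Lemma
\ref{lemloc} we may assume that $T^\ast>T$.

With the pressure $\delta^2g^2\chi_L^2P$, and by \eqref{theta}, the residual
$F$ is the projection of
\begin{align*}
&\delta^2g^2\bigl(V_L\cdot\na_\h V_L+\na_\h(\chi_L^2P),0\bigr)
+\delta^2\pa_3(g^2)\chi_L^2P\,e_3\\
&\qquad+\delta\bigl(\pa_t-\pa_3^2+\delta gV\cdot\na_\h\bigr)W_1\,e_1
+\delta W\cdot\na\bar u.
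\end{align*}
All these terms have horizontal support of area $O(L^2)$. In the first one,
the bracket is $O(L^{-1})$. In the third one,
$$(\pa_t-\pa_3^2)W_1=\delta e^{-C_1\tau}\pa_3\int_{-\infty}^{x_1}
gV\cdot\na_\h\theta^\sharp,$$
and the integrand is again an alternating sum of translates. Thus each of the
last three terms is quadratic in $(g,e^{-C_1\tau}\theta)$ and contains a
vertical derivative. By \eqref{thup},
$$\|F\|\leq C\delta^2\bigl(\jb t^{-3/4}+L\jb t^{-5/4}\bigr)\andf
\|\na\bar u\|_{L^\infty}\leq C\delta\jb t^{-1/2}.$$
Since $L\leq T^{1/4}$ and $\delta T^{1/2}=\tau$, \eqref{errL2} gives an
absolute constant $C_2>0$ such that
\begin{equation}\label{Rloc}
\|R(T)\|\leq Ce^{C\tau}\delta^2T^{1/4}\leq e^{C_2\tau}\delta T^{-1/4}.
\end{equation}

Let $S_\pm$ be the union over $n\in\{0,\dots,2L-1\}^2$ of the sets
$$\bigl\{0<\pm(x_1-2\pi n_1)<r,\ \ |x_2-2\pi n_2|\leq1,\ \ |x_3|\leq C_0\sqrt T\bigr\}.$$
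We have $\bar u_3=0$ on $S_-$. By \eqref{thlow} and the Cauchy-Schwarz
inequality in each cell,
$$\|\bar u_3(T)\|_{L^2(S_+)}\geq cLe^{-(C_1+1)\tau}\delta T^{-1/4}.$$
Taylor's formula and the equivalence of norms on polynomials of degree less
than $m$ give
$$\|f\|_{L^2(0,r)}\leq C_m\bigl(\|f\|_{L^2(-r,0)}+r^m\|f^{(m)}\|_{L^2(-r,r)}\bigr).$$
We apply this to $u_3(T)$ in the variable $x_1$ and use \eqref{Rloc}. The
result is
$$C_mr^m\|u(T)\|_{H^m}\geq\bigl(cLe^{-(C_1+1)\tau}-C_me^{C_2\tau}\bigr)\delta T^{-1/4}.$$
Choose $\tau$ by $e^{(C_1+C_2+1)\tau}=L^{1/2}$. For large $L$ the right side
is at least $cL^{1/2}\tau^{-1/2}\delta^{3/2}\geq c\delta^{3/2}$. Since
$r=L^{-\gamma}$ with $\gamma=c_0/(6(C_1+C_2+1))$, the proposition follows.
\end{proof}

\section{Localized data for $(MHD)$ in three dimensions}\label{sec3MHD}

In this section we prove Proposition \ref{prop3MHD}. We construct a small
solution which twists the plane $\{x_3=0\}$ by a large angle, and then apply
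Lemma \ref{lemwkb} on that plane, where short waves are not damped.

Fix $0\neq\rho\in C_c^\infty(]2,3[)$ and an even
$\chi\in C_c^\infty(]-1,1[)$ with $\chi(0)=1$. For $2\leq|\xi_\h|\leq3$ and
$|\xi_3|\leq1$, let $\mu(\xi)$ be the smaller root of
$\mu^2-|\xi|^2\mu+\xi_3^2=0$. It is smooth, and
$\xi_3^2/10\leq\mu\leq\xi_3^2$. Define
$$\widehat\psi=e^{-t\mu}\rho(|\xi_\h|)\chi(\xi_3),\qquad
v=(\na_\h^\perp\psi,0),\qquad
\widehat h=\frac{i\xi_3}{|\xi|^2-\mu}\,\widehat v.$$
These real Schwartz fields solve $\pa_tv=\pa_3h$ and
$\pa_th-\Delta h=\pa_3v$. For every $j$,
\begin{equation}\label{lin}
\|(v,h)\|_{W^{j,\infty}}\leq C_j\jb t^{-1/2}\andf
\|\pa_3(v,h)\|_{H^j}\leq C_j\jb t^{-3/4}.
\end{equation}

\begin{lem}\label{lemback}
{\sl Let $\bar\cU=\delta(v,h)$, $\cU_0=\bar\cU(0)$ and
$T=\tau_\ast^2\delta^{-2}$. For small $\delta$ we have $T^\ast>T$ and
$$\int_0^T\|(R,\beta)\|_{W^{1,\infty}}dt\leq C(\tau_\ast)\delta^{1/2}.$$}
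\end{lem}

\begin{proof}
Both $v$ and $h$ have the form $f(t,|x_\h|,x_3)(x_\h^\perp,0)$. Hence
$v\cdot\na h=h\cdot\na v$, and $G=0$. Moreover the field
$q=\dive_\h(v\otimes v-h\otimes h)$ is a horizontal gradient, so that
$|\widehat{\PP q}|=|\xi_3||\widehat q|/|\xi|$. By \eqref{lin},
$$\|F\|_{H^4}\leq C\delta^2\|\pa_3(v\otimes v-h\otimes h)\|_{H^4}
\leq C\delta^2\jb t^{-5/4}.$$
From now on the constants depend on $\tau_\ast$. Let $T_1\leq T$ be such that
$T_1<T^\ast$ and $\int_0^{T_1}\|(R,\beta)\|_{W^{1,\infty}}dt\leq1$. By
\eqref{errHj},
$$\sup_{[0,T_1]}E_4^2+\int_0^{T_1}\|\na\beta\|_{H^4}^2dt\leq C\delta^4.$$
The right sides of \eqref{eqR} therefore satisfy
$\|Q_i\|_{H^3}\leq C\delta^3+\|F\|_{H^3}$, and so
$\int_0^{T_1}\|Q_i\|^2_{H^3}dt\leq C\delta^4$. We integrate the identity
$$\|\pa_3R\|_{H^3}^2=\frac d{dt}(\beta|\pa_3R)_{H^3}
+(\pa_3\beta|\pa_3\beta+Q_1)_{H^3}-(\Delta\beta+Q_2|\pa_3R)_{H^3}$$
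and obtain $\int_0^{T_1}\|\pa_3R\|^2_{H^3}dt\leq C\delta^4$. Since
$\|f\|^2_{W^{1,\infty}}\leq C\|f\|_{H^3}\|\pa_3f\|_{H^3}$, H\"older's
inequality gives
$$\int_0^{T_1}\|(R,\beta)\|_{W^{1,\infty}}dt\leq C\delta^2T^{3/4}\leq C\delta^{1/2}.$$
A continuity argument and Lemma \ref{lemloc} finish the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop3MHD}]
Write $v_\h(t,x_\h,0)=\Omega(t,|x_\h|)x_\h^\perp$. The substitution
$\xi_3=s/\sqrt t$ shows that $\sqrt t\,\psi(t,\cdot,0)$ converges uniformly,
with all its derivatives, to a radial Schwartz function whose Fourier
transform is a nonzero multiple of $|\xi_\h|\rho(|\xi_\h|)$. Hence
$\sqrt t\,\Omega(t,\cdot)\to\Omega_\infty$, where $\Omega_\infty$ is not
identically zero and vanishes at infinity. Fix $r_0>0$ with
$c_0=r_0|\Omega_\infty'(r_0)|>0$, and put $x_0=(r_0,0,0)$.

Let $(u,b)$ be the solution of Lemma \ref{lemback}. By uniqueness,
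$(u_\h,b_3)$ is even and $(u_3,b_\h)$ is odd in $x_3$. Thus
\begin{equation}\label{sym}
u_3=0,\qquad\pa_3u_\h=0,\qquad b_\h=0\qquad\hbox{on }\{x_3=0\}.
\end{equation}
Let $X_t$ be the flow of $u$ on this invariant plane. The flow of $\delta v$
at time $T$ rotates the circle of radius $r$ by the angle
$\delta\int_0^T\Omega(t,r)\,dt$, which tends to $2\tau_\ast\Omega_\infty(r)$
in $C^1$ near $r_0$ as $\delta\to0$. We have
$\delta\int_0^T\|v\|_{W^{2,\infty}}dt\leq C\tau_\ast$. So by Lemma
\ref{lemback} and Gronwall's inequality, $DX_T(x_0)$ converges to the
differential of the limiting twist. That matrix has determinant one and norm
at least $2c_0\tau_\ast$. For small $\delta$ there is therefore a horizontal
unit vector $\xi_0$ with
$$\bigl|(DX_T(x_0)^{-1})^{\top}\xi_0\bigr|\geq c_0\tau_\ast.$$

By \eqref{sym}, the solution of \eqref{ray} issued from $(x_0,\xi_0,e_3)$ is
$$x=X_t(x_0),\qquad\xi=(DX_t(x_0)^{-1})^{\top}\xi_0,\qquad
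a=\exp\Bigl(-\int_0^t\pa_3u_3\,ds\Bigr)e_3.$$
Indeed $\xi$ stays horizontal, so that $B\cdot\xi=0$ and
$(a\cdot\na u)\cdot\xi=0$. Since $u_3=R_3$, Lemma \ref{lemback} gives
$|a(T)|\geq\frac12$ for small $\delta$. We take in addition $\delta\leq\eta$
and apply Lemma \ref{lemwkb}. The data $\cU_0+\cV_0$ have the required
properties, because $r_0$ does not depend on $\eta$ or $\tau_\ast$.
\end{proof}

\appendix

\section{The proof of Lemma \ref{lemwkb}}\label{app}

Let $D_t=\pa_t+u\cdot\na$. Let $\varphi$ solve $D_t\varphi=0$ with
$\varphi(0,x)=\xi(0)\cdot x$. We now denote by $\xi$ the nonvanishing field
$\na\varphi$, which solves the second equation of \eqref{ray} along every
trajectory. Let the field $a$ solve the third equation along every
trajectory, with initial value $\varrho(x)a(0)$. Here $\varrho\in C_c^\infty$
is supported near $x(0)$, and $\|\varrho\|=1$. The relation $a\cdot\xi=0$ is
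preserved. The flow preserves volume. So if the support of $\varrho$ is small
enough, the $L^2$ norm of $|\xi|^ma$ at time $T$ is at least half of the number
$|\xi(T)|^m|a(T)|$ in the statement.

Put $a'=i(B\cdot\xi)|\xi|^{-2}a$, and for $\la\geq1$ define
\begin{gather*}
u'=\frac i\la\curl\Bigl(\frac{\xi\times a}{|\xi|^2}e^{i\la\varphi}\Bigr),\qquad
b'=\frac i{\la^2}\curl\Bigl(\frac{\xi\times a'}{|\xi|^2}e^{i\la\varphi}\Bigr),\\
p'=\frac{2i}\la\,\frac{(a\cdot\na u)\cdot\xi}{|\xi|^2}e^{i\la\varphi}.
\end{gather*}
Then $u'=(a+O(\la^{-1}))e^{i\la\varphi}$ and
$b'=\la^{-1}(a'+O(\la^{-1}))e^{i\la\varphi}$. Here $O(\la^{-j})$ stands for an
amplitude with fixed compact support, all of whose derivatives have that
size. By \eqref{ray} and the choice of $a'$,
\begin{align*}
D_tu'+u'\cdot\na u-B\cdot\na b'-b'\cdot\na b+\na p'&=O(\la^{-1})e^{i\la\varphi},\\
D_tb'+u'\cdot\na b-b'\cdot\na u-\Delta b'-B\cdot\na u'&=O(1)e^{i\la\varphi}.
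\end{align*}
One integration by parts shows that the last expression has $H^{-1}$ norm at
most $C\la^{-1}$.

Let $\cV=\eta\la^{-m}\,{\rm Re}\,(u',b')$ and $\cV_0=\cV(0)$. For large $\la$
we have $\|\cV_0\|_{H^m}\leq C_m\eta$. The terms quadratic in $\cV$ have size
$\la^{1-2m}$. Thus $\bar\cU=\cU+\cV$ has a bounded gradient, uniformly in
$\la$, and
$$\|F\|+\|G\|_{H^{-1}}\leq C\la^{-m-1}.$$
Let $(\tilde u,\tilde b)$ be the solution with data $\cU_0+\cV_0$. By Lemma
\ref{lemloc} we may assume that it exists on $[0,T]$. Then \eqref{errL2}
gives $E_0(T)\leq C\la^{-m-1}$, so that at time $T$,
$$\|\tilde u-u-\eta\la^{-m}a\cos\la\varphi\|\leq C\la^{-m-1}.$$
For $|\alpha|=m$, the function $H=\xi^\alpha a\cos(\la\varphi+m\pi/2)$
converges weakly to zero in $L^2$ as $\la\to\infty$. Hence
$(\pa^\alpha u|H)\to0$, and integration by parts gives
$$\lim_{\la\to\infty}(\pa^\alpha\tilde u|H)=\frac\eta2\|\xi^\alpha a\|^2.$$
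It follows that
$\liminf_{\la\to\infty}\|\pa^\alpha\tilde u(T)\|\geq\frac\eta2\|\xi^\alpha a\|$.
Summing over $\alpha$ and taking $\la$ large proves the lemma. \qed

\begin{thebibliography}{99}

\bibitem{BSS} C. Bardos, C. Sulem and P.-L. Sulem, Longtime dynamics of a
conductive fluid in the presence of a strong magnetic field,
{\it Trans. Amer. Math. Soc.}, {\bf 305} (1988).

\bibitem{BT} C. Bardos and E. S. Titi, Loss of smoothness and energy
conserving rough weak solutions for the 3d Euler equations,
{\it Discrete Contin. Dyn. Syst. Ser. S}, {\bf 3} (2010).

\bibitem{BLW} N. Boardman, H. Lin and J. Wu, Stabilization of a background
magnetic field on a 2 dimensional magnetohydrodynamic flow,
{\it SIAM J. Math. Anal.}, {\bf 52} (2020).

\bibitem{BL} J. Bourgain and D. Li, Strong ill-posedness of the
incompressible Euler equation in borderline Sobolev spaces,
{\it Invent. Math.}, {\bf 201} (2015).

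\bibitem{CL} Y. Cai and Z. Lei, Global well-posedness of the incompressible
magnetohydrodynamics, {\it Arch. Ration. Mech. Anal.}, {\bf 228} (2018).

\bibitem{CDGG} J.-Y. Chemin, B. Desjardins, I. Gallagher and E. Grenier,
Fluids with anisotropic viscosity, {\it M2AN Math. Model. Numer. Anal.},
{\bf 34} (2000).

\bibitem{CG} J.-Y. Chemin and I. Gallagher, Large, global solutions to the
Navier-Stokes equations, slowly varying in one direction,
{\it Trans. Amer. Math. Soc.}, {\bf 362} (2010).

\bibitem{CZZ} W. Chen, Z. Zhang and J. Zhou, Global well-posedness for the
3-D MHD equations with partial diffusion in the periodic domain,
{\it Sci. China Math.}, {\bf 65} (2022).

\bibitem{DWXZ} B. Dong, J. Wu, X. Xu and N. Zhu, Stability and exponential
decay for the 2D anisotropic Navier-Stokes equations with horizontal
dissipation, {\it J. Math. Fluid Mech.}, {\bf 23} (2021).

\bibitem{DE} T. D. Drivas and T. M. Elgindi, Singularity formation in the
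incompressible Euler equation in finite and infinite time,
{\it EMS Surv. Math. Sci.}, {\bf 10} (2023).

\bibitem{FV} S. Friedlander and M. M. Vishik, Instability criteria for the
flow of an inviscid incompressible fluid, {\it Phys. Rev. Lett.}, {\bf 66}
(1991).

\bibitem{HXY} L.-B. He, L. Xu and P. Yu, On global dynamics of three
dimensional magnetohydrodynamics: nonlinear stability of Alfv\'en waves,
{\it Ann. PDE}, {\bf 4} (2018).

\bibitem{Ko} H. Koch, Transport and instability for perfect fluids,
{\it Math. Ann.}, {\bf 323} (2002).

\bibitem{LH} A. Lifschitz and E. Hameiri, Local stability conditions in fluid
dynamics, {\it Phys. Fluids A}, {\bf 3} (1991).

\bibitem{LWZ} H. Lin, J. Wu and Y. Zhu, Global solutions to 3D incompressible
MHD system with dissipation in only one direction, {\it SIAM J. Math. Anal.},
{\bf 55} (2023).

\bibitem{LPZ} Y. Liu, M. Paicu and P. Zhang, Global well-posedness of 3-D
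anisotropic Navier-Stokes system with small unidirectional derivative,
{\it Arch. Ration. Mech. Anal.}, {\bf 238} (2020).

\bibitem{MB} A. J. Majda and A. L. Bertozzi, {\it Vorticity and
Incompressible Flow}, Cambridge University Press, 2002.

\bibitem{Pa} M. Paicu, \'Equation anisotrope de Navier-Stokes dans des
espaces critiques, {\it Rev. Mat. Iberoamericana}, {\bf 21} (2005).

\bibitem{PZ} M. Paicu and P. Zhang, Global strong solutions to 3-D
Navier-Stokes system with strong dissipation in one direction,
{\it Sci. China Math.}, {\bf 62} (2019).

\bibitem{SWZ} C. Shen, D. Wu and Y. Zhu, Global stability and decay for the
2D anisotropic Navier-Stokes equations with fractional horizontal
dissipation, arXiv:2611.03224.

\bibitem{WWZ} Z. Wang, J. Wu and N. Zhu, Stability and decay for the 2D
anisotropic Navier-Stokes equations with fractional horizontal dissipation on
$\R^2$, arXiv:2601.16110.

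\bibitem{WeZ} D. Wei and Z. Zhang, Global well-posedness of the MHD equations
in a homogeneous magnetic field, {\it Anal. PDE}, {\bf 10} (2017).

\bibitem{WZ} J. Wu and J. Zhao, Mild ill-posedness in $L^\infty$ for 2D
resistive MHD equations near a background magnetic field,
{\it Int. Math. Res. Not.} (2023).

\bibitem{Yu} V. I. Yudovich, On the loss of smoothness of the solutions of
the Euler equations and the inherent instability of flows of an ideal fluid,
{\it Chaos}, {\bf 10} (2000).

\bibitem{ZZ} Y. Zhou and Y. Zhu, Global classical solutions of 2D MHD system
with only magnetic diffusion on periodic domain, {\it J. Math. Phys.},
{\bf 59} (2018).

\end{thebibliography}

\end{document}
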